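# Non-contractible periodic orbits of symplectic vector fields, loop rotation and the number of orbits of prime period

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Z$ be a 1-periodic symplectic vector field on a closed weakly monotone symplectic manifold. Suppose it has a non-degenerate, or merely homologically non-trivial, 1-periodic orbit in a free homotopy class $\gamma$, and finitely many 1-periodic orbits homologous to it. We count the simple $p$-periodic orbits in the class $\gamma^p$, for every large prime $p$. If $Z$ is Hamiltonian and $\gamma$ survives in a finite quotient of the fundamental group, their number, counted after a non-degenerate perturbation, is at least $cp$. This order is optimal. If the flux of $Z$ lies in the real span of the flux group and $\gamma$ differs in homology from the mean rotation vector, their number tends to infinity. In particular, a non-degenerate symplectomorphism of $T^{2n}$ which is isotopic to the identity and has a fixed point has points of every large prime period.

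**Contents**

1. Introduction
2. Topological data and coefficient rings
3. Analytical data
4. The Floer complex
5. Loop rotation
6. The proofs of Theorems 1.1 and 1.3
7. Proof of Proposition 4.1
8. Appendix (An example)

## 1. Introduction

Throughout, $(M,\omega)$ is a closed connected weakly monotone symplectic manifold of dimension $2n$, and $\varphi_t$ is the flow of a 1-periodic symplectic vector field $Z$. The class $\beta=[i_{Z_t}\omega]\in H^1(M;\mathbb R)$ is assumed independent of $t$. Every element of $\operatorname{Symp}_0(M,\omega)$ is the time-one map of such a field [LO95].

Burghelea and Haller [BH01] showed that a non-degenerate 1-periodic orbit in a class $\gamma$ with $\beta(\gamma)\ne0$ is accompanied by a second one. They remarked that this remains true for every non-trivial $\gamma$.

For Hamiltonian fields, Gürel [Gü13] discovered that one such orbit can force infinitely many. Her result was extended by Ginzburg–Gürel [GG16] and Orita [Or16, Or17], to weakly monotone manifolds by Sugimoto [Su21], and to all closed symplectic manifolds by Bai–Shelukhin–Wilkins–Xu [BSWX26]. The last two papers require $\gamma$ to have infinite order in homology. For each large prime $p$ they produce one simple orbit, whose period is either $p$ or the next prime.

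For non-Hamiltonian fields there are results on surfaces [ABF24], and results of Batoréo [Ba15] for hyperbolic orbits under conditions on the manifold and the flux. Atallah–Batoréo–Ferreira [ABF26] expect a non-degenerate fixed point on $T^{2n}$ to force points of every large prime period. They prove this on $T^4$, for non-degenerate maps with a fixed point of even mean index.

Our statements involve the following data:

1. An isolated 1-periodic orbit $x$ in the class $\gamma$ which is *homologically non-trivial*, i.e. its local Floer homology over $\mathbb Q$ is non-zero. Non-degenerate orbits have this property. We assume that the set $\mathcal P$ of 1-periodic orbits with homology class $[\gamma]\in H_1(M;\mathbb Z)$ is finite.
2. The flux group $\Gamma\subset H^1(M;\mathbb R)$, and the mean rotation vector $\operatorname{rot}\beta\in H_1(M;\mathbb R)$, defined by
$$\langle\beta',\operatorname{rot}\beta\rangle=n\int_M\beta'\wedge\beta\wedge\omega^{n-1}\Big/\int_M\omega^n .$$
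3. For a prime $p$, the number $\nu_p$ defined as follows. Take 1-periodic fields $Z'$ such that $Z'-Z$ is Hamiltonian and all $p$-periodic orbits of $Z'$ in $\gamma^p$ are non-degenerate. Count the simple (non-iterated) ones up to time shift, and take the lower limit as $Z'\to Z$ in $C^\infty$.

For large $p$, Lemma 3.1 shows that $\nu_p>0$ forces $Z$ itself to have a simple $p$-periodic orbit in $\gamma^p$. If all these simple orbits are non-degenerate, $\nu_p$ is their number.

**Theorem 1.1.** *In this situation the following holds.*

1. *If $Z$ is Hamiltonian and $\gamma$ has non-trivial image in some finite quotient of $\pi_1(M)$, then there is $c>0$ such that $\nu_p\ge cp$ for all large primes $p$.*
2. *If $\beta$ lies in the real span of $\Gamma$ and $[\gamma]\neq\operatorname{rot}\beta$ in $H_1(M;\mathbb R)$, then $\nu_p\to\infty$. If moreover $\beta$ lies in the rational span of $\Gamma$, then $\nu_p\geq cp$ for some $c>0$ and all large primes $p$.*

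*In both cases $Z$ has a simple $p$-periodic orbit in the class $\gamma^p$ for every large prime $p$.*

Part (1) applies whenever $[\gamma]\ne0$ in $H_1(M;\mathbb Z)$, and to every non-trivial $\gamma$ if $\pi_1(M)$ is residually finite. The linear order cannot be improved in any dimension (section 8). Since $\langle\beta,\operatorname{rot}\beta\rangle=0$, the hypothesis $\beta(\gamma)\neq0$ of [BH01] implies $[\gamma]\ne\operatorname{rot}\beta$.

**Corollary 1.2.** *Let $\omega$ be a linear symplectic form on $T^{2n}$, and let $\varphi\in\operatorname{Symp}_0(T^{2n},\omega)$ be non-Hamiltonian. If $\varphi$ has finitely many fixed points and one of them is homologically non-trivial, then $\varphi$ has points of minimal period $p$ for every large prime $p$.*

Together with [SZ92], which treats non-degenerate Hamiltonian maps, this confirms the expectation in [ABF26].

For Hamiltonian fields we can also treat many classes which no finite quotient detects.

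**Theorem 1.3.** *Suppose $Z$ is Hamiltonian and $\gamma\neq1$.*

1. *If $\gamma$ has finite order, or if $\gamma^p$ has only one $p$-th root in $\pi_1(M)$ for all large primes $p$, then $Z$ has a simple $p$-periodic orbit in $\gamma^p$ for every large prime $p$.*
2. *If $\gamma^a$ and $\gamma^b$ are never conjugate for $0<a<b$, then $Z$ has infinitely many simple periodic orbits.*

In particular, every non-trivial $\gamma$ forces infinitely many orbits when $\pi_1(M)$ is hyperbolic or CAT(0).

**Remark 1.4.** We do not settle the case of arbitrary flux. Outside the span of $\Gamma$ we only obtain Remark 6.2. In the Hamiltonian case, the classes which fail all hypotheses of Theorems 1.1(1) and 1.3 remain open. Unlike [BSWX26], we need weak monotonicity, which we use for transversality.

The proof compares two estimates for the Floer complex of period $p$ with twisted coefficients of characteristic $p$. The first says that the iterates of 1-periodic orbits survive in Tate homology up to an energy proportional to $p$. This is a twisted, low-energy version of the Smith theory of [Se15, ShZ21, Sh22, Su21], which we prove without the pair-of-pants product. The second says that the ordinary homology dies at an energy which is small compared with $p$. Its starting point is the observation of Polterovich–Shelukhin [PS16] that rotating a loop by one period amounts to conjugating by $\varphi_1$.

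The comparison by semicontinuity follows Shelukhin [Sh22], except that we count each simple orbit once rather than $p$ times. The proof of Theorem 1.3(2) uses Gürel's comparison of nearby periods [Gü13].

## 2. Topological data and coefficient rings

All orbits of a loop $\ell$ in $\operatorname{Symp}_0(M,\omega)$ have the same homology class $[\ell]$. Averaging over $M$ gives $[\ell]=\operatorname{rot}(\operatorname{Flux}\ell)$. To a pair $(m,\ell)$ with $m\in\mathbb Z\setminus\{0\}$ we attach
$$v=m\beta-\operatorname{Flux}\ell,\qquad g=m[\gamma]-[\ell]=m([\gamma]-\operatorname{rot}\beta)+\operatorname{rot}v\in H_1(M;\mathbb R).\tag{2.1}$$
Fix a norm on $H^1(M;\mathbb R)$.

**Lemma 2.1.** *Under the hypotheses of Theorem 1.1(2) there are pairs with $g\ne0$ and $|v|$ arbitrarily small. If $\beta$ lies in the rational span of $\Gamma$, one can achieve $v=0$.*

*Proof.* Write $\beta$ as a linear combination of elements of $\Gamma$. Apply Dirichlet's approximation theorem to the coefficients, or clear denominators in the rational case. By (2.1), $g\neq0$ once $v$ is small. ∎

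For a field $K$, let $\Lambda_0$ be the Novikov ring of series $\sum a_iT^{e_i}$ with $a_i\in K$ and $0\le e_i\to\infty$. Given $E_0>0$, put $O=\Lambda_0/T^{E_0}$, with maximal ideal $\mathfrak m$. Matrices over $\Lambda_0$ have a Smith normal form. Hence a finitely presented $O$-module $H$ is a finite sum $\bigoplus\Lambda_0/T^{e_i}$. Its *length* $|H|=\sum e_i$ is additive in exact sequences.

**Lemma 2.2.** *Let $X$ be a free $O$-module of finite rank with a differential $d$.*

1. *If $X/\mathfrak m$ is acyclic, so is $X$.*
2. *If $T^A$ annihilates $H(X)$, then $|H(X)|\le A\dim_K H(X/\mathfrak m)$.*
3. *Suppose $d=d_q$ depends polynomially on a variable $q$. Then the length of the homology at $q=0$ is at least its length over the ground field $K(q)$.*

*Proof.* If $de\not\equiv0$ modulo $\mathfrak m$, then $e$ and $de$ are part of a basis. Dividing by their span changes neither $H(X)$ nor $H(X/\mathfrak m)$. So we may assume $\operatorname{rank}X=\dim H(X/\mathfrak m)$, which gives (1). By the Smith normal form, the cycles are generated by at most $\operatorname{rank}X$ elements, which gives (2).

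For (3), note that $|H(X)|=E_0\operatorname{rank}X-2|\operatorname{im}d|$. Moreover $|\operatorname{im}d|=\max_{k\geq0}(kE_0-v_k)$, where $v_k$ is the least valuation of a $k\times k$ minor of a lift of $d$. Setting $q=0$ cannot decrease $v_k$. ∎

## 3. Analytical data

We use compactness, gluing and orientations for Floer's equation on weakly monotone manifolds, as in [FH93, HS95, LO95, MS12].

By [HS95, §2], for a generic compatible almost complex structure $J$ all simple $J$-spheres are regular and none has negative Chern number. For $i=0,1$, let $M_i$ be the set of points on non-constant spheres of Chern number at most $i$. It is covered by evaluation maps of manifolds of dimension at most $2n-4+2i$. After moving $J$ by a generic Hamiltonian diffeomorphism, the orbits in $\mathcal P$ avoid $M_1$. We fix this $J$ for all $p$, and a positive lower bound $\hbar$ for the area of non-constant $J$-spheres.

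From now on $p$ is an odd prime which does not divide the order of the torsion of $H_1(M;\mathbb Z)$. We take it so large that no linearized return map of an orbit in $\mathcal P$ has an eigenvalue $\lambda\ne1$ with $\lambda^p=1$. The field $Z'$ is a perturbation as in the definition of $\nu_p$. How close it must be to $Z$ may depend on $p$.

Put $\Sigma=\mathbb R\times\mathbb R/p\mathbb Z$. A *cylinder* is a finite energy solution $u:\Sigma\to M$, in the class $\gamma^p$, of
$$\partial_su+J\bigl(\partial_tu-Z'_t(u)\bigr)=0 .\tag{3.1}$$
Writing $\tilde u$ for the graph of $u$, its energy is
$$E(u)=\int_\Sigma|\partial_su|^2=\int_\Sigma\tilde u^*\Omega_{Z'},\qquad\Omega_{Z'}=\omega+i_{Z'_t}\omega\wedge dt .$$
The rotation $(Ru)(s,t)=u(s,t+1)$ generates an action of $\mathbb Z/p$ on cylinders and on orbits.

**Lemma 3.1.** *There is a tubular neighborhood $W\subset S^1\times M$ of the graphs of the orbits in $\mathcal P$ with the following property. For $Z$ and all nearby fields, every $p$-periodic orbit in $W$ is 1-periodic. For $Z'$ close to $Z$, every cylinder $u$ in $W$ is 1-periodic, and its linearized operator is invertible on sections with zero $\mathbb Z/p$-average.*

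*Proof.* Use 1-periodic coordinates in which $y\in\mathcal P$ is the zero section. The linearization $D_0$ of Floer's equation at $y^p$ is translation invariant and commutes with $R$. The kernel of its asymptotic operator consists of 1-periodic sections, by the choice of $p$. Hence $D_0:W^{1,2}\to L^2$ is invertible on sections with zero average.

The form $\Omega_{Z'}$ is exact on $W$. So if $W$ is small, a cylinder $u$ in $W$ has small energy, and by the mean value inequality it is $C^1$-close to $y$. The difference $Ru-u$ has zero average, decays exponentially, and solves a linear equation whose coefficients are uniformly close to those of $D_0$. It therefore vanishes. The linearization at $u$ commutes with $R$ and is close to $D_0$, which gives the last assertion. The same argument without the variable $s$ applies to orbits. ∎

The spheres of Chern number at most 1 and area at most $p\hbar$ cover a compact set. We shrink $W$ so that it avoids this set.

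Orbits of $Z'$ in $W$ will be called *fixed*, and cylinders in $W$ *local*. The other orbits in $\gamma^p$ are simple, because a 1-periodic orbit whose $p$-th iterate lies in $\gamma^p$ is homologous to $\gamma$ and thus close to $\mathcal P$.

For a fixed orbit $y$, let $a(y)$ be the integral of $\Omega_{Z'}$ over a thin annulus from $y$ to the nearby iterated orbit of $Z$. For a simple orbit put $a(y)=0$. A local cylinder from $y$ to $z$ has energy $a(y)-a(z)$, and $a\to0$ as $Z'\to Z$.

**Lemma 3.2.** *There are constants $\delta_1,\delta_p>0$, with $\delta_1$ independent of $p$, such that the following holds for $Z'$ close to $Z$ and $k\in\{1,p\}$. A $k$-periodic solution of (3.1) which has an end at a fixed orbit, and has energy less than $\delta_k$ over $\mathbb R\times\mathbb R/k\mathbb Z$, is local.*

*Proof.* If the energy is small and $Z'$ is close to $Z$, the mean value inequality shows that every loop $u(s,\cdot)$ is close to a $k$-periodic orbit of $Z$. The orbits $y^k$ with $y\in\mathcal P$ are isolated, by hypothesis for $k=1$ and by Lemma 3.1 for $k=p$. By connectedness, below some threshold $\delta_k$ the solution stays in a tubular isolating neighborhood chosen in advance. For $k=1$ this neighborhood does not depend on $p$.

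The energy is then a difference of local actions, so it tends to zero as $Z'\to Z$. Repeating the first step shows that $u$ lies in $W$. ∎

We may assume $\delta_p\le\hbar$ and $|a|<\min(\delta_p/10,\,1/4)$. Fix $0<\varepsilon<\min(\delta_1,\hbar)$, independent of $p$. An $R$-invariant non-local cylinder has energy at least $p\delta_1$. Hence:
$$\mathbb Z/p\text{ acts freely on the non-local cylinders of energy at most }p\varepsilon.\tag{3.2}$$

**Lemma 3.3.** *After an arbitrarily small further 1-periodic Hamiltonian perturbation, which keeps the number of simple orbits, the following holds.*

1. *All orbits in $\gamma^p$ avoid $M_1$.*
2. *All cylinders of energy at most $p\varepsilon$ are regular.*
3. *On the spaces of such cylinders which are neither local nor constant in $s$, evaluation at any number of distinct moving points is transverse to the products of the evaluation maps covering $M_0$ and $M_1$.*

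*Proof.* For (1), conjugate $Z'$ by a generic small Hamiltonian diffeomorphism. Then perturb by Hamiltonians vanishing to second order along the orbits. By [FHS95, Theorem 5.1], a generic such perturbation makes the 1-periodic solutions regular. By Lemma 3.1 the local cylinders are then regular in period $p$ too.

Let $u$ be non-constant in $s$, with $Ru\ne u$. Call $(s,t)$ *injective* if $\partial_su\ne0$ there, and the point $(t\bmod1,u(s,t))$ has no other preimage in $\Sigma$ and lies on no orbit. We claim that the injective points form an open dense set.

By [FHS95, Theorem 4.3], it suffices to exclude that $u(s,t)\in u'(\mathbb R,t)$ on an open set, where $u'=R^ju$ and $0<j<p$. The critical points of $u'$ are discrete. So Baire's theorem would give a smaller open set on which $u(s,t)=u'(f(s,t),t)$, with $f$ smooth and $\partial_su'\neq0$. Substituting in (3.1) yields
$$(\partial_sf-1)\,\partial_su'+\partial_tf\,J\partial_su'=0 .$$
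Thus $f=s+s_0$, and by unique continuation $u(s,t)=u(s+s_0,t+j)$ everywhere. Iterating $p$ times and using finiteness of the energy gives $s_0=0$. Hence $Ru=u$, a contradiction.

Near injective points, 1-periodic perturbations can be localized just as $p$-periodic ones can. The proof of [FHS95, Theorem 5.1] therefore applies. It shows that a cokernel element of the universal linearization has the form $\lambda(t)\partial_su$, and then that it vanishes. If the element is allowed poles at finitely many points, the first conclusion shows that the poles are absent. So the universal moduli space is smooth, and evaluation at distinct points is a submersion on it. The Sard–Smale theorem and (3.2) give (2) and (3). ∎

## 4. The Floer complex

Let $K$ have characteristic $p$, let $\mathcal L$ be a local system of $K$-vector spaces on $M$, and put $E_0=p\varepsilon-1$. Define
$$C=\bigoplus_y o_y\otimes\mathcal L_{y(0)}\otimes O,$$
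where $y$ runs over the $p$-periodic orbits of $Z'$ in $\gamma^p$, and $o_y$ is the orientation line. The differential $\partial$ counts cylinders $u$ of index one from $y$ to $z$, using parallel transport along $u(\cdot,0)$ and the weight $T^{w(u)}$, where
$$w(u)=E(u)-a(y)+a(z).$$
Only cylinders of energy less than $p\varepsilon$ contribute, so $\partial^2=0$ by Lemma 3.3.

Local cylinders have $w=0$, and all others of index one have $w>0$. Thus $C/\mathfrak m$ is the sum of two complexes. One is spanned by the simple orbits and has zero differential. The other, $(C_{\rm loc},\partial_{\rm loc})$, is spanned by the fixed orbits. Its homology is the sum of the groups $HF^{\rm loc}(y^p;K)\otimes\mathcal L_{y(0)}$ over the $y\in\mathcal P$ with $y^p$ in $\gamma^p$.

By [GG10, Theorem 1.1], our condition on the eigenvalues implies $HF^{\rm loc}(y^p;K)\cong HF^{\rm loc}(y;K)$. In particular, the summand belonging to $x$ is non-zero.

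Rotation, together with parallel transport along $y|_{[0,1]}$, defines a chain map $R$ of $C$. It acts trivially on the orientation line of a fixed orbit, since its order there divides the odd number $p$.

Now let $\mathcal L$ have rank one and holonomy $\chi:H_1(M;\mathbb Z)\to K^*$. Put $N=\dim H(C_{\rm loc})\geq1$ and
$$\tau=\chi(\gamma)^{-1}R,\qquad\sigma=\tau-1 .$$
Then $\tau^p=1$, so $\sigma^p=0$ and $\sigma^{p-1}=1+\tau+\dots+\tau^{p-1}$. The map $\tau$ is the identity on the fixed generators. Each simple orbit, together with its time shifts, spans a free $K[\mathbb Z/p]$-module of rank one.

On $X=C\oplus C$ consider the differentials
$$d_q=\begin{pmatrix}\partial&\sigma\\ q\,\sigma^{p-1}&-\partial\end{pmatrix}.$$
For $q=0$ this is the mapping cone of $\sigma$. Over $K(q)$ it is a Tate complex. In section 7 we prove:

**Proposition 4.1.** *Over the ground field $K(q)$, the module $H(X,d_q)$ is free of rank $2N$.*

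## 5. Loop rotation

Call $\chi$ *tautological* if $K=\mathbb F_p(z_1,\dots,z_b)$ and $\chi$ sends a basis of $H_1(M;\mathbb Z)/\text{torsion}$ to the variables $z_i$.

**Proposition 5.1.** *There is a constant $\kappa$ depending only on $Z$, and for each pair $(m,\ell)$ a constant $\kappa_0$, both independent of $p$, with the following property. Put $D=\kappa_0+\kappa p|v|$, and let $Z'$ be close to $Z$.*

1. *If $\beta=0$, $m=1$ and $\ell$ is constant, then $T^D(R-1)$ is null-homotopic on $C$, for every $\mathcal L$.*
2. *If $g\ne0$ and $\chi$ is tautological, then $T^D\cdot\mathrm{id}$ is null-homotopic on $C$.*

*Proof.* By a *connection* we mean a closed 2-form $\Omega$ on $\Sigma\times M$ which restricts to $\omega$ on the fibers and equals $\Omega_{Z'}$ for large $|s|$. Let $\partial_s+A$ and $\partial_t+B$ be the lifts which are $\Omega$-orthogonal to the fibers. The curvature is the function $F_\Omega=\Omega(\partial_s+A,\partial_t+B)$.

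Given a complex structure $j$ on $\Sigma$ which is standard for large $|s|$, consider the maps $u$ for which $du-A\,ds-B\,dt$ is $(j,J)$-linear. Their energy satisfies
$$0\le E(u)=\int_\Sigma\tilde u^*\Omega-\int_\Sigma F_\Omega(s,t,u)\,ds\,dt,\tag{5.1}$$
and it vanishes only for horizontal sections. Until the last step we use the weights $w_0(u)=\int\tilde u^*\Omega_{Z'}$ instead of $w$.

Suppose a family $(\Omega_\lambda,j_\lambda)$, $0\le\lambda\le2$, starts at the data of (3.1), and all its solutions satisfy
$$E(u)\le w_0(u)+D-1 .\tag{5.2}$$
Make the family regular by a small compactly supported Hamiltonian perturbation for $\lambda>0$. Count the rigid solutions at $\lambda=2$ with weights $T^{w_0}$ to get a map $U$. Count the rigid solutions in the family with weights $T^{w_0+D}$ to get a map $h$.

Modulo $T^{E_0}$ only energies below $p\varepsilon$ occur, so the cylinders which break off are regular. Since $J$ is fixed, sphere bubbles are excluded as in [HS95]. The usual cobordism gives
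$$T^D(U-1)=\partial h+h\partial .\tag{5.3}$$

*Step 1: a flat connection.* Choose a smooth non-decreasing function $\rho$ going from 0 to 1, with $\rho'$ supported in $(0,1)$. Let $\varphi'_t$ be the flow of $Z'$, and put
$$G(s,t)=\ell_{\rho(s)}^{-1}\circ\varphi'_{t+m\rho(s)} .$$
Let $\Omega_G$ be the pull-back of $\omega$ under $(s,t,y)\mapsto G(s,t)^{-1}y$. Since $G(s,t+1)=G(s,t)\varphi'_1$, this is a flat connection which is 1-periodic in $t$. It equals $\Omega_{Z'}$ for $s\notin(0,1)$. Its horizontal sections run from an orbit $y$ to $R^my$.

The difference $\Omega_G-\Omega_{Z'}$ is a closed form with compact support in $\mathbb R\times S^1\times M$. Hence
$$\Omega_G-\Omega_{Z'}=\eta\wedge\rho'(s-1)\,ds+d\alpha,\tag{5.4}$$
where $\eta$ is a closed 1-form on $S^1\times M$, and $\alpha$ is a 1-form supported in $(0,2)\times S^1\times M$.

Restriction to $t=0$ shows that $\eta|_M$ has class $v$. Both $\Omega_G^{n+1}$ and $\Omega_{Z'}^{n+1}$ vanish, so $\int_{S^1\times M}\eta\wedge\Omega_{Z'}^n=0$. We may therefore take
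$$\eta=b-\langle v,\operatorname{rot}\beta\rangle\,dt,$$
with $b$ the harmonic representative of $v$. In particular $\|\eta\|_{C^0}\le\text{const}\cdot|v|$. The form $\alpha$ does not involve $p$, and can be chosen to depend continuously on $Z'$.

For every map $u$ in the class $\gamma^p$ we have
$$\int_\Sigma\tilde u^*\bigl(\eta\wedge\rho'(s-1)ds\bigr)=-c_*,\qquad c_*=p\,\langle v,[\gamma]-\operatorname{rot}\beta\rangle .$$
Replacing $(m,\ell)$ by $(-m,\ell^{-1})$ if necessary, we assume $c_*\ge0$.

*Step 2: the family.* Choose functions $\mu_\lambda:\mathbb R/p\mathbb Z\to[0,1]$, $0\le\lambda\le1$, with $\mu_0=0$ and $\mu_1=1$. We arrange that $\mu_\lambda$ is locally equal to 0 or 1 outside a set of measure at most 4, and that its $t$-derivative is bounded independently of $p$. For this, let the region where $\mu_\lambda=1$ be an arc which grows until it fills the circle. Put
$$\Omega_\lambda=\begin{cases}\Omega_{Z'}+d\bigl(\mu_\lambda(t)\,\alpha\bigr),&0\le\lambda\le1,\\ \Omega_G-(2-\lambda)\,\eta\wedge\rho'(s-1)\,ds,&1\le\lambda\le2.\end{cases}$$
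These are connections, because $d\alpha$ vanishes on the fibers. They agree at $\lambda=1$ by (5.4). Let $j_\lambda$ be the pull-back of the standard structure under $(s,t)\mapsto(s,t+\lambda m\rho(s)/2)$.

The curvature vanishes where $\mu_\lambda=0$. Where $\mu_\lambda=1$, and everywhere for $\lambda\geq1$, its absolute value is at most $\rho'(s-1)\,|\eta(\partial_t+Z')|$. The remaining part of its support lies over a region of area at most 8, and there it is bounded independently of $p$.

By Stokes' theorem, $\int\tilde u^*\Omega_\lambda$ differs from $w_0(u)$ by at most $c_*$. So (5.1) gives (5.2) with $D=\kappa_0+\kappa p|v|$.

*Step 3: the map $U$.* In case (1), $(\Omega_G,j_2)$ is the pull-back of the data of (3.1) under the shear $(s,t)\mapsto(s,t+\rho(s))$. The solutions are sheared cylinders, so no perturbation is needed at $\lambda=2$. The rigid ones come from the constant cylinders. Thus $U=R$, and (5.3) is the assertion.

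In case (2), the solutions for $\Omega_G$ have $E(u)=w_0(u)-c_*$. By compactness, for a small enough perturbation every solution with $w_0\le c_*$ is close to a horizontal section, and so has $w_0=c_*$. Hence $U$ is a chain map over $O$.

If $c_*>0$, then $U\equiv0$ modulo $\mathfrak m$. If $c_*=0$, then modulo $\mathfrak m$ the map $U$ sends the line of $y$ to that of $R^my$. It does so by an integer multiple of the transport along $y|_{[0,m]}$ composed with an orbit of $\ell^{-1}$. So $U^p$ is diagonal modulo $\mathfrak m$, with entries in $\mathbb F_p\cdot\chi(g)^p$. None of them equals 1, since $\chi(g)$ is transcendental.

In either case $U-1$ is invertible, and (5.3) shows that $T^D\cdot\mathrm{id}$ is null-homotopic.

Finally, passing from $w_0$ to $w$ conjugates all matrices, lifted to $\Lambda_0$, by a diagonal matrix with entries $T^{a(y)}$. This changes valuations by less than 1, and is absorbed by increasing $\kappa_0$ by 1. ∎

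## 6. The proofs of Theorems 1.1 and 1.3

**Proposition 6.1.** *Suppose $\mathcal L$ has rank one and $T^D\cdot\mathrm{id}$ is null-homotopic on $C$. Then the number $\nu$ of simple orbits of $Z'$ in $\gamma^p$ satisfies*
$$\nu\ \ge\ \frac{p\varepsilon-1}{2D}-1 .$$

*Proof.* The long exact sequence of the cone shows that $T^{2D}$ annihilates $H(X,d_0)$. Modulo $\mathfrak m$, the fixed orbits contribute $2N$ to the dimension of this homology. Each simple orbit contributes 2, since $\sigma$ has one-dimensional kernel and cokernel on $K[\mathbb Z/p]$. Proposition 4.1 and Lemma 2.2 give
$$2NE_0=|H(X,d_q)|\le|H(X,d_0)|\le2D\,(2N+2\nu).$$
So $\nu\ge N(E_0/2D-1)$. The claim follows, since $N\ge1$ and $\nu\geq0$. ∎

*Proof of Theorem 1.1.* For (2), choose $(m,\ell)$ by Lemma 2.1 and take $\chi$ tautological. Propositions 5.1(2) and 6.1 give, for all large $p$,
$$\nu_p\ \ge\ \frac{p\varepsilon-1}{2(\kappa_0+\kappa p|v|)}-1 .\tag{6.1}$$
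If $v=0$, this is a linear bound. Otherwise $\liminf\nu_p\ge\varepsilon/(2\kappa|v|)-1$. Here $|v|$ can be taken arbitrarily small, while $\varepsilon$ and $\kappa$ stay fixed.

For (1), suppose first that $\gamma$ has non-trivial image in a finite cyclic quotient. For large $p$ there is then a character $\chi$ with values in $\overline{\mathbb F}_p^{\,*}$ and $\chi(\gamma)\ne1$. Since $\tau$ is unipotent, $R-1=\chi(\gamma)\tau-1$ is invertible. By Proposition 5.1(1), $T^{\kappa_0}\cdot\mathrm{id}$ is null-homotopic, and Proposition 6.1 gives a linear bound.

In general, take the subgroup generated by $\gamma$ in the given finite quotient. Let $M'\to M$ be the covering which corresponds to its preimage in $\pi_1(M)$, and let $d$ be its degree. The orbit $x$ lifts to a closed orbit, and the preceding case applies on $M'$.

Perturbations of $Z$ lift to $M'$. For $p>d$, a simple $p$-periodic orbit on $M'$ projects to a simple one, because a point above a fixed point has period at most $d$. The projection is at most $d$-to-one on orbits. So the linear bound descends to $M$. ∎

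**Remark 6.2.** For arbitrary $\beta$ with $\beta(\gamma)\ne0$, one can apply (6.1) with $m=1$ and $\ell$ constant. It gives $\nu_p>0$ for all large primes, provided $2\kappa|\beta|<\varepsilon$.

*Proof of Corollary 1.2.* On a torus, $\operatorname{rot}$ is an isomorphism, and the loops of translations realize every integral homology class. Hence $\Gamma$ spans $H^1(T^{2n};\mathbb R)$. If $[\gamma]=\operatorname{rot}\beta$, then $\beta\in\Gamma$ and $\varphi$ is Hamiltonian. So Theorem 1.1(2) applies. ∎

*Proof of Theorem 1.3.* Suppose $Z$ has no simple $p$-periodic orbit in $\gamma^p$. By Lemma 3.1 neither has $Z'$, so all generators of $C$ are fixed. By (3.2), the non-local cylinders counted by $\partial$ come in families $u,Ru,\dots,R^{p-1}u$ with equal signs and weights.

(1) Let $\mathcal L$ be the local system with fiber $\mathbb F_p[\pi_1(M)]$ given by the universal covering. Let $u$ run from $y^p$ to $z^p$, where $y$ and $z$ are 1-periodic, and let $r$ be the path $u(\cdot,0)$. Then $y$ and $rzr^{-1}$ have the same $p$-th power in $\pi_1(M)$, and this power is conjugate to $\gamma^p$.

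If roots are unique, then $y=rzr^{-1}$. The same holds if $\gamma$ has finite order and $p$ exceeds all finite orders of classes of orbits in $\mathcal P$. Hence $u(\cdot,1)\simeq y^{-1}rz\simeq r$. So the $p$ members of each family contribute equally, and $\partial=\partial_{\rm loc}$ in characteristic $p$.

For large $p$ we have $D=\kappa_0<E_0$. Taking the coefficient of $T^D$ in Proposition 5.1(1) shows that $R$ acts as the identity on $H(C_{\rm loc})$. But on the non-zero summand $HF^{\rm loc}(x^p)\otimes\mathbb F_p[\pi_1(M)]$ it acts by multiplication with $\gamma\neq1$. This is a contradiction.

(2) Suppose $Z$ has only $k$ simple periodic orbits, so that the assumption above holds for all large $p$. Take $\mathcal L$ trivial. Again $\partial=\partial_{\rm loc}$, so $H(C)$ is a non-zero free $O$-module. We claim that for $0\le j\le k$ and large $p$, there is a $(p+j)$-periodic orbit of $Z$ in the class $\gamma^p$.

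If there is none, $Z'$ has none either. Let $H$ be a Hamiltonian of $Z'$. Change it for $t\in[0,1]$ only, so that its flow runs through $1+j$ periods during this interval. The resulting $p$-periodic Hamiltonian $H^{(j)}$ has no $p$-periodic orbit in $\gamma^p$. Consider the connections
$$\Omega_{Z'}+d\bigl(f_\lambda(s)(H^{(j)}-H)\,dt\bigr),$$
where $f_0=0$, $\int|f_\lambda'|\le2$, and $f_2=1$ on a long interval. They satisfy (5.2) with $D$ independent of $p$. If the interval is long enough, there is no solution of energy at most $p\varepsilon$ at $\lambda=2$. By (5.3), and the change from $w_0$ to $w$, the element $T^{D+1}$ annihilates $H(C)$. This is impossible for large $p$, which proves the claim.

For two values $j<j'$, these orbits are iterates of the same simple orbit, say of class $\gamma_0$ and period $e$. Then $\gamma^p$ is conjugate to both $\gamma_0^{(p+j)/e}$ and $\gamma_0^{(p+j')/e}$. Hence $\gamma^{p(p+j)}$ is conjugate to $\gamma^{p(p+j')}$, contrary to the hypothesis. ∎

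## 7. Proof of Proposition 4.1

For a fixed orbit $y$ and any orbit $z$, let $\mathcal M(y,z)$ be the space of non-local cylinders from $y$ to $z$ of energy at most $p\varepsilon$, modulo translation in $s$. We will map these spaces equivariantly to a sphere with a free $\mathbb Z/p$-action, and cut them down by its cells.

*Step 1: the compactification.* A sequence in $\mathcal M(y,z)$ has a subsequence converging to a chain of *pieces*. A piece $\mathbf u$ consists of a cylinder $u$ and bubble trees attached at $r\ge0$ distinct points $\zeta_i\in\Sigma$. The cylinder may be constant in $s$ if $r\ge1$. Of each tree we record only the point $\zeta_i$, the area $\alpha_i\ge\hbar$ and the Chern number $k_i\ge0$. The index of the piece is $\operatorname{ind}u+2\sum k_i$. The indices of the pieces add up to the index of the cylinders in the sequence.

Modulo translation, the pieces of index $I$ with $r$ bubbles are covered by countably many manifolds of dimension at most
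$$I-1-2r.\tag{7.1}$$
Indeed, the $i$-th bubble adds 2 parameters and lowers $\operatorname{ind}u$ by $2k_i$. This suffices if $k_i\ge2$. If $k_i\le1$, then $u(\zeta_i)\in M_{k_i}$. This cannot happen if $u$ is local or constant, by the choice of $W$ and Lemma 3.3(1). Otherwise it is a condition of codimension at least $4-2k_i$, by Lemma 3.3(3).

Call the first piece of a chain which is not a local cylinder without bubbles its *leading piece*. By Lemma 3.2 it exists and has energy at least $\delta_p$. It starts at a fixed orbit.

*Step 2: the map to a sphere.* To a leading piece starting at $y'$ we attach the measure
$$e_{\mathbf u}=|\partial_su|^2\,ds\,dt+\sum_i\alpha_i\,\delta_{\zeta_i}.$$
Fix a decreasing diffeomorphism $\psi:\mathbb R\to(0,1)$, and normalize the translation by
$$\int_\Sigma\psi(s)\,de_{\mathbf u}=\delta_p/2+a(y').$$
This determines the translate uniquely, and it depends smoothly on the piece.

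Embed $M$ in a Euclidean space. If a sequence in $\mathcal M(y,z)$ converges to a chain, then its normalized members converge to the normalized leading piece. Here convergence means convergence of $u$ in $L^2_{\rm loc}$ and vague convergence of $e_{\mathbf u}$. The normalizations match because, in the limit, the local pieces in front contribute exactly $a(y)-a(y')$ to the integral, while the later pieces contribute nothing.

It follows that the pairs $(u,e_{\mathbf u})$ arising from such limits form a compact set $S$. The rotation $R$ has no fixed point in $S$. An invariant pair with a bubble would have at least $p$ bubbles, and hence mass at least $p\hbar>p\varepsilon$. An invariant pair without bubbles is excluded by (3.2).

So each point of $S$ is separated from its rotation by integration against a compactly supported test function. Some non-trivial Fourier component of this functional with respect to $\mathbb Z/p$ is non-zero at that point. A suitable power $f$ of the component satisfies $f\circ R=e^{2\pi i/p}f$. Finitely many such functions have no common zero on $S$. After normalization they define an equivariant map
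$$\Xi:S\to S^{2l+1}\subset\mathbb C^{l+1}.$$
It is continuous on the compactification of $\mathcal M(y,z)$, where it depends only on the leading piece. It is also defined and smooth on the open parts of the manifolds of Step 1 on which the chosen functions do not all vanish.

*Step 3: counting.* The standard equivariant cell structure of $S^{2l+1}$ has one free orbit of cells in each codimension $j$. It can be represented by cells $D_j$ with
$$\partial D_j=\pm(R-1)D_{j+1}\quad(j\text{ even}),\qquad\partial D_j=\pm(1+R+\dots+R^{p-1})D_{j+1}\quad(j\text{ odd}).$$
Move the cells by a generic unitary matrix, which commutes with the action. By Sard's theorem they become transverse to $\Xi$ on all the manifolds of Step 1.

Consider the preimage of $D_j$ in a component of $\mathcal M(y,z)$ of dimension $d$. Take a chain in its closure, with $k$ pieces and $r$ bubbles, whose leading piece maps to a cell of codimension $j'\ge j$. By (7.1) and transversality,
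$$(k-1)+2r+(j'-j)\le d-j .$$
For $d=j$ the preimage is therefore finite. Counting its points with signs, weights and parallel transport defines
$$\Phi_j:C_{\rm loc}\otimes O\to\mathfrak mC,\qquad j\ge0 .$$
These maps vanish for $j>2l+1$. Using the cell $RD_j$ instead gives $\tau\Phi_j$, because $\tau$ is the identity on fixed generators.

For $d=j+1$ the preimage is a 1-manifold, whose ends are of three kinds:

- a rigid constrained cylinder, followed by a cylinder of index one;
- a local cylinder of index one, followed by a rigid constrained cylinder;
- a cylinder mapped to a cell in $\partial D_j$.

Since $\Xi$ extends continuously to the broken cylinders, gluing and invariance of the local degree show that each broken configuration is counted once, with its sign.

Let $\Phi_{-1}$ be the inclusion of the fixed generators. After adjusting the signs of the $\Phi_j$, we obtain for $j\ge-1$
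$$\partial\Phi_j+(-1)^j\Phi_j\partial_{\rm loc}=\begin{cases}\sigma^{p-1}\Phi_{j+1},&j\text{ odd},\\-\sigma\Phi_{j+1},&j\text{ even}.\end{cases}\tag{7.2}$$
For $j=-1$ this says that a non-local cylinder of index one is mapped to exactly one of the $p$ top cells.

*Step 4: conclusion.* Over $K(q)$ define
$$\Psi=\Bigl(\sum_{i\ge0}q^{-i-1}\Phi_{2i},\ \sum_{i\ge0}q^{-i}\Phi_{2i-1}\Bigr),\qquad\Theta=\begin{pmatrix}0&1\\-q\,\sigma^{p-2}&0\end{pmatrix}.$$
By (7.2) and $\sigma\Phi_{-1}=0$ we have $d_q\Psi=-\Psi\partial_{\rm loc}$. A direct computation gives $d_q\Theta=-\Theta d_q$. Hence $(\Theta\Psi,\Psi)$ is a chain map to $(X,d_q)$ from $(C_{\rm loc}\oplus C_{\rm loc})\otimes O$, equipped with the differential $\partial_{\rm loc}\oplus(-\partial_{\rm loc})$.

Modulo $\mathfrak m$ this map is the inclusion of the fixed part of $X$. The complementary part is acyclic, because $\ker\sigma=\operatorname{im}\sigma^{p-1}$ and $\ker\sigma^{p-1}=\operatorname{im}\sigma$ on $K[\mathbb Z/p]$. By Lemma 2.2(1), applied to its cone, the map is a quasi-isomorphism. Since $\partial_{\rm loc}$ is defined over $K$, the homology of its source is free of rank $2N$. ∎

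## 8. Appendix (An example)

We show that the order $p$ in Theorem 1.1 is optimal. On $T^2$ with the form $dx\wedge dy$, let $\ell_t$ be the translation by $(t,0)$, and let $\gamma$ be the class of its orbits. Modify $-dy$ by an exact form supported in a small disc, creating one non-degenerate center and one saddle. Let $Y$ be the corresponding symplectic vector field.

The contractible closed orbits of $Y$ fill a disc around the center, bounded by a homoclinic loop. Near this loop the period tends to infinity with non-zero derivative. Inside the disc, replace the local Hamiltonian by a suitable function of itself. We can thus arrange that the frequency decreases, with non-zero derivative, from an irrational number in $(0,1)$ at the center to $0$ at the loop.

The isotopy $\ell_t\circ\varphi^Y_t$ has zero flux, and it is generated by a 1-periodic Hamiltonian field $Z$. The $k$-periodic orbits of $Z$ in $\gamma^k$ correspond to the contractible $k$-periodic orbits of $Y$. So $Z$ has exactly two 1-periodic orbits homologous to $\gamma$, both non-degenerate.

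The simple $p$-periodic orbits in $\gamma^p$ fill the circles of frequency $j/p$, and there are fewer than $p$ of these. Near such a circle, with angle variable $\vartheta$, add a small cut-off multiple of $\cos(p\vartheta-2\pi jt)$ to the Hamiltonian of $Y$. This replaces the circle by two non-degenerate $p$-periodic orbits. Hence $\nu_p\le2p$.

Finally, take the product with a rotation of $\mathbb CP^{n-1}$ whose only periodic points are $n$ non-degenerate fixed points. This gives an example in dimension $2n$ with $cp\le\nu_p\le2np$ for all large primes $p$.
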